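\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\boldsymbol{R}}
\newcommand{\C}{\boldsymbol{C}}
\newcommand{\Z}{\boldsymbol{Z}}
\newcommand{\qi}{\mathbf i}
\newcommand{\qj}{\mathbf j}
\newcommand{\qk}{\mathbf k}
\newcommand{\Mon}{\mathcal M}
\renewcommand{\phi}{\varphi}

\begin{document}

\title[Orientability of Weingarten fronts]
{Orientability and zig-zag representations\\ of Weingarten fronts in space forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In each space form of dimension $n+1\ge3$, we determine the linear Weingarten relations which force co-oriented wave fronts to be orientable, or to have trivial zig-zag representation. They are those whose associated polynomial has $n$ distinct real roots. This contains the theorem of Kokubu and Umehara on fronts of Bryant type. For $n=2$ there is a second obstruction, which is not topological: if the roots are non-real, then smooth M\"obius strips exist, but every real analytic front and every weakly complete front is orientable. Consequently, a non-orientable real analytic linear Weingarten surface in $H^3$ or $\R^3$ is minimal or has a constant principal curvature. We also find all zig-zag representations on open surfaces for any regular Weingarten relation, linear or not.
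\end{abstract}

\maketitle

\section{Introduction}
A smooth map $f$ from an $n$-manifold $M$ into an oriented Riemannian $(n+1)$-manifold $N$ is a {\it (wave) front} if, around each point, it has a unit normal field $\nu$ for which $(f,\nu)$ is an immersion into the unit tangent bundle $T_1N$. The front is {\it co-oriented} if $\nu$ has been chosen on all of $M$, and {\it orientable} if $M$ is orientable. It is {\it real analytic} if $(f,\nu)$ is, and {\it weakly complete} if the sum $I+I\!I\!I$ of the first and third fundamental forms is a complete metric. A co-oriented front need not be orientable. It carries a homomorphism $\pi_1(M)\to\Z$, the zig-zag representation, which counts cuspidal edges along loops with signs (see \cite{SUY1}, \cite{SUY2}).

Kokubu, Rossman, Umehara and Yamada \cite{KRUY} showed that flat fronts in hyperbolic space $H^3$ are orientable. Kokubu and Umehara \cite{KU} extended this to linear Weingarten fronts of Bryant type, and proved that the zig-zag representation of such a front is trivial. Their proof uses holomorphic data, which are available for a one-parameter family of linear relations. Outside this family, flat fronts have been studied in $\R^3$ by Murata and Umehara \cite{MU}, and in $S^3$ by several authors. In $S^3$ there are flat M\"obius strips, although real analytic flat surfaces and compact flat fronts are orientable (see \cite{GM}, \cite{AGM}, \cite{KiU}).

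We treat every linear Weingarten relation in every dimension. The two conclusions of \cite{KU} hold exactly when a polynomial $p$ attached to the relation has $n$ distinct real roots (Theorem \ref{thm:A}). The sufficiency is topological, and extends to non-linear relations in any ambient manifold (Theorem \ref{thm:ell}).

For $n=2$, orientability holds far beyond this range (Theorem \ref{thm:B}). If $p$ has non-real roots, all real analytic fronts and all weakly complete fronts are orientable, even though smooth M\"obius strips exist. For example, the M\"obius strip has a smooth immersion into $\R^3$ with Gaussian curvature $-1$, but no real analytic one, and no front of this curvature is a Klein bottle. The flat surfaces of $S^3$ are the one case in which the Gauss equation is the linear wave equation. In all other cases it is the sine-Gordon equation, and the obstruction comes from the monodromy of its Lax pair (Proposition \ref{prop:glide}). In the smooth category, we show that the topological obstruction is the only one on open surfaces, for every regular Weingarten relation (Theorem \ref{thm:C}).

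Unless otherwise stated, $n\ge2$, $M$ is connected, maps are of class $C^\infty$, and $N=N^{n+1}$ is the simply connected space form of curvature $k\in\{-1,0,1\}$. We realize $N$ as $\R^{n+1}$ or as a quadric in $\R^{n+2}_1$ or $\R^{n+2}$.

\section{Linear Weingarten hypersurfaces as wave fronts}
Let $f:M\to N$ be a co-oriented front. The forms $\alpha:=df$ and $\beta:=-\nabla\nu$ take values in the oriented bundle $E:=\nu^\perp$, and $(\alpha,\beta)$ maps each tangent space isomorphically onto a Lagrangian subspace of $E\oplus E$. So there are a basis $X_j$ of the tangent space and an orthonormal basis $e_j$ of $E$ with
\[
\alpha(X_j)=\cos\theta_j\,e_j,\qquad \beta(X_j)=\sin\theta_j\,e_j .
\]
We call $\theta_j\in\R/\pi\Z$ the {\it principal angles}. The principal curvatures are $\kappa_j=\tan\theta_j\in\R\cup\{\infty\}$. The numbers $e^{2i\theta_j}$ are the eigenvalues of $(\alpha+i\beta)(\alpha-i\beta)^{-1}$. Thus the unordered $n$-tuple of angles is continuous, and $\Theta:=\sum\theta_j:M\to\R/\pi\Z$ is smooth. The class
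\[
\mu_f:=[d\Theta/\pi]\in H^1(M;\Z)=\operatorname{Hom}(\pi_1(M),\Z)
\]
is the Maslov class. It is the zig-zag representation, up to a normalizing factor (cf.\ \cite{SUY1}, \cite[\S5]{SUY2}).

\begin{lemma}\label{lem:w1}
$\mu_f\equiv w_1(M)\pmod 2$. In particular, $M$ is orientable if $\mu_f=0$.
\end{lemma}
\begin{proof}
For a local real lift of $\Theta$, the $n$-form $e^{-i\Theta}\det(\alpha+i\beta)$ is real and nowhere zero. Continuation along a loop $\gamma$ multiplies it by $(-1)^{\mu_f(\gamma)}$.
\end{proof}

A {\it linear Weingarten relation} is an equation
\begin{equation}\label{eq:LW}
\sum_{j=0}^n a_js_j(\kappa_1,\dots,\kappa_n)=0,
\end{equation}
where $s_j$ is the $j$-th elementary symmetric function and the real constants $a_j$ are not all zero. Its left side is $P((1,\kappa_1),\dots,(1,\kappa_n))$ for a unique symmetric $n$-linear form $P$ on $\R^2$. We set
\[
p(t):=\sum_{j=0}^n\binom nj a_jt^j,
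\]
and count $\infty$ as a real root of $p$ of multiplicity $n-\deg p$.

\begin{definition}
A co-oriented front {\it satisfies} \eqref{eq:LW} if $P$ vanishes on the $n$ vectors $(\cos\theta_j,\sin\theta_j)$ at each point. Equivalently, $\sum a_j\Omega_j=0$, where the $n$-forms $\Omega_j$ are given by $\det(\alpha+t\beta)=\sum t^j\Omega_j$.
\end{definition}

Passing to a parallel front changes $(\alpha,\beta)$ by a constant invertible $2\times2$ matrix. It preserves weak completeness, and moves the $\kappa_j$ and the roots of $p$ by one real M\"obius transformation. So the definition agrees with the one in \cite{KU}, which uses parallel immersions. The next two theorems are our main results. Their proofs are completed in Section \ref{sec:high}.

\begin{theorem}\label{thm:A}
Consider all co-oriented fronts $f:M^n\to N^{n+1}$ which satisfy a given relation \eqref{eq:LW}. The following are equivalent:
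\begin{enumerate}
\item $p$ has $n$ distinct real roots;
\item all of these fronts are orientable;
\item all of them have trivial zig-zag representation;
\item all the real analytic ones have trivial zig-zag representation.
\end{enumerate}
If $n\ge3$, these conditions are also equivalent to
\begin{enumerate}
\item[(5)] all the real analytic ones are orientable.
\end{enumerate}
\end{theorem}

For $n=2$ we write the relation as
\begin{equation}\label{eq:LW2}
a\kappa_1\kappa_2+b(\kappa_1+\kappa_2)+c=0,\qquad p(t)=at^2+2bt+c.
\end{equation}
Bryant type is the case where $k=-1$ and $t=1$ is a simple root. We call a value $\kappa_0$ {\it spherical} if $\kappa_0=\infty$ or $k+\kappa_0^2>0$.

\begin{theorem}\label{thm:B}
Consider all co-oriented fronts $f:M^2\to N^3$ which satisfy a given relation \eqref{eq:LW2}.
\begin{enumerate}
\item All the real analytic ones are orientable if and only if $b^2\ne ac$.
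\item All the weakly complete ones are orientable if and only if $b^2\ne ac$ or $p$ has a spherical double root.
\item All the weakly complete ones have trivial zig-zag representation if and only if $b^2>ac$ or $p$ has a spherical double root.
\end{enumerate}
\end{theorem}

\begin{remark}
The spacelike fronts in de Sitter space $S^{n+1}_1$ are the unit normal fields of the co-oriented fronts in $H^{n+1}$. This duality inverts the $\kappa_j$, preserves $I+I\!I\!I$, and preserves $\mu_f$ up to sign. So both theorems hold in $S^{n+1}_1$, where `spherical' means $|\kappa_0|<1$.
\end{remark}

When $n=2$, take a positive orthonormal frame $e_1,e_2$ of $E$. Let $\alpha_j,\beta_j$ be the components of $\alpha,\beta$, and put $\rho:=\langle de_1,e_2\rangle$. Identifying $E$ with $\C$ by this frame, we have the structure equations
\begin{equation}\label{eq:str}
\begin{gathered}
\alpha_1\wedge\beta_1+\alpha_2\wedge\beta_2=0,\qquad
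d\alpha=-i\rho\wedge\alpha,\qquad d\beta=-i\rho\wedge\beta,\\
d\rho=-k\,\alpha_1\wedge\alpha_2-\beta_1\wedge\beta_2 .
\end{gathered}
\end{equation}
Conversely, on a simply connected surface, a solution of \eqref{eq:str} with $(\alpha,\beta)$ injective determines a framed front, uniquely up to a motion of $N^3$.

\section{Orientability and co-orientability for elliptic relations}

\begin{theorem}\label{thm:ell}
Let $\Gamma\subset(\R/\pi\Z)^n$ be a closed embedded $C^1$ hypersurface which is invariant under permutations and nowhere tangent to $\mathbf 1:=(1,\dots,1)$. Let $f$ be a co-oriented front, in any oriented Riemannian manifold, whose principal angles lie on $\Gamma$. Then $\mu_f=0$ and $M$ is orientable.
\end{theorem}
\begin{proof}
Lift $\Theta$ to a real function $\tilde\Theta$ on the universal cover $\tilde M$. The set
\[
\Delta:=\{\theta_1\le\dots\le\theta_n\le\theta_1+\pi\}\subset\R^n
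\]
is a strict fundamental domain for the group generated by permutations and by translations in $\pi\Z^n$ of sum zero. Hence the principal angles have a unique representative in $\Delta$ with sum $\tilde\Theta$, and it is continuous on $\tilde M$. It stays in one component $\Gamma_0$ of the preimage of $\Gamma$ in $\R^n$.

The projection along $\mathbf 1$ from $\Gamma$ to the quotient torus is a local diffeomorphism of closed manifolds, hence a covering. Therefore $\Gamma_0$ is a graph over $\R^n/\R\mathbf 1$. Since $\Delta/\R\mathbf1$ is a simplex, $\Gamma_0\cap\Delta$ is compact. So $\tilde\Theta$ is bounded and $\mu_f=0$. Now apply Lemma \ref{lem:w1}.
\end{proof}

\begin{corollary}\label{cor:ell}
If $p$ has $n$ distinct real roots, then every co-oriented front satisfying \eqref{eq:LW} has $\mu_f=0$ and is orientable.
\end{corollary}
\begin{proof}
If a binary form has only simple real roots, then by Rolle's theorem so does its derivative in any non-zero real direction. Thus, fixing all but two arguments of $P$ at non-zero vectors, we get a bilinear form $q$ with $\det q<0$. Put $w_j=(\cos\theta_j,\sin\theta_j)$ and $w_j'=dw_j/d\theta_j$. At a zero of $P(w_1,\dots,w_n)$ we have, for $i\ne j$,
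\[
\frac{\partial P}{\partial\theta_i}\,\frac{\partial P}{\partial\theta_j}
=q(w_i',w_j)\,q(w_i,w_j')=-\det q>0 .
\]
So all partial derivatives have the same sign; that is, the relation is elliptic. Its zero set satisfies the hypothesis of Theorem \ref{thm:ell}.
\end{proof}

As in \cite{KU}, a front which is not given a co-orientation is said to satisfy \eqref{eq:LW2} if it does so near each point for one of its two unit normals.

\begin{proposition}\label{prop:co}
Let $f:M^2\to N^3$ be a non-constant front satisfying \eqref{eq:LW2} in this sense.
\begin{enumerate}
\item If $k\le0$, $b\ne0$ and $(a,c)\ne(0,0)$, then $f$ satisfies \eqref{eq:LW2} for a global unit normal field.
\item If $b=0$ and $ac<0$, then $M$ is orientable.
\end{enumerate}
\end{proposition}
\begin{proof}
(1) Let $Z$ be the largest open set on which both normals satisfy the relation. If $Z$ is empty, the local normals agree on overlaps. Suppose that $Z\neq\emptyset$. On $Z$ we have $\theta_2=-\theta_1$ and $a\sin^2\theta_1=c\cos^2\theta_1$. If $ac\ne0$, the principal curvatures are finite non-zero constants $\pm\kappa$ there. The Codazzi and Gauss equations then give $k=\kappa^2$, which is impossible.

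So $ac=0$, the relation is elliptic, and $f|_Z$ is totally geodesic (if $c=0$) or locally constant (if $a=0$). Near any point of $M$, some parallel front is an immersion which solves a real analytic elliptic equation, and is therefore a real analytic surface. Hence $Z$ is closed, and $Z=M$. As $f$ is non-constant, it is an immersion into a plane, and (1) follows.

(2) The $2$-form $\alpha_1\wedge\beta_2+\beta_1\wedge\alpha_2$ is independent of the sign of $\nu$. It vanishes only where $\theta_2=-\theta_1$, which the relation excludes.
\end{proof}

\section{Orientability in the case of non-real roots}\label{sec:hyp}
In this section $n=2$ and $b^2<ac$. Let $z=m+ir$ $(r>0)$ be a root of $p$. Then \eqref{eq:LW2} reads $(\kappa_1-m)(\kappa_2-m)+r^2=0$. We assume that $f$ is co-oriented, or that $m=0$.

\subsection{Chebyshev coordinates}
We adapt the classical asymptotic coordinates of pseudospherical surfaces (cf.\ \cite{T}, \cite{B}). Put
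\[
\hat\beta:=\frac{\beta-m\alpha}{r},\qquad
\phi:=\frac{\alpha+\nu\times\hat\beta}2,\qquad
\psi:=\frac{\alpha-\nu\times\hat\beta}2 .
\]
If $m=0$, the $E$-valued forms $\phi,\psi$ do not depend on the sign of $\nu$. So they are always defined on all of $M$. We have the algebraic identities
\begin{equation}\label{eq:split}
4\phi_1\wedge\phi_2=\Omega+\varpi,\qquad 4\psi_1\wedge\psi_2=\Omega-\varpi,
\end{equation}
where $\Omega:=\alpha_1\wedge\alpha_2+\hat\beta_1\wedge\hat\beta_2$ and $\varpi:=(\alpha_1\wedge\beta_1+\alpha_2\wedge\beta_2)/r$. On $M$ we have $\varpi=0$, and the Weingarten relation says that $\Omega=0$. As $(\phi,\psi)$ is injective, both $\phi$ and $\psi$ have rank one everywhere.

On the universal cover $\tilde M$, choose $e_1$ in the image of $\phi$. Then $\phi$ and $e^{-i\omega}\psi$ are real $1$-forms for some function $\omega$. By \eqref{eq:str}, $d\phi=-i\rho\wedge\phi$ and $d\psi=-i\rho\wedge\psi$. It follows that these two real forms are closed, say $du$ and $dv$, and that
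\begin{equation}\label{eq:cheb}
\alpha=du+e^{i\omega}dv,\qquad \beta=\bar z\,du+ze^{i\omega}dv,\qquad \rho=-\omega_u\,du .
\end{equation}
For forms of this shape, \eqref{eq:str} is equivalent to
\begin{equation}\label{eq:SG}
\omega_{uv}=-\operatorname{Im}\bigl((z^2+k)e^{i\omega}\bigr).
\end{equation}
The map $D:=(u,v):\tilde M\to\R^2$ is a local diffeomorphism. The vectors $f_u,f_v$ have length one, and $\omega$ is the angle from $f_u$ to $f_v$ about $\nu$. The principal directions are $\partial_u\pm\partial_v$, with
\begin{equation}\label{eq:kappa}
\kappa_1=m-r\tan(\omega/2),\qquad \kappa_2=m+r\cot(\omega/2).
\end{equation}

\begin{lemma}\label{lem:rect}
Let $f$ be real analytic or weakly complete. Then the lift of $f$ and its frame to $\tilde M$ is the pull-back by $D$ of a framed front of the form \eqref{eq:cheb} on the rectangle $Q:=u(\tilde M)\times v(\tilde M)$. In the first case this front is real analytic. In the second case $D(\tilde M)=Q=\R^2$.
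\end{lemma}
\begin{proof}
The metric $du^2+dv^2=(|\alpha|^2+|\hat\beta|^2)/2$ is uniformly equivalent to $I+I\!I\!I$. If it is complete, then $D$ is an isometry onto $\R^2$.

Let $f$ be real analytic, and normalize $D(q_0)=(0,0)$ at a base point $q_0$. Let $J_1,J_2$ be the maximal open intervals to which the germs $\omega(\cdot,0)$ and $\omega(0,\cdot)$ at $q_0$ continue analytically. By Lemma \ref{lem:picard}, these data determine an analytic solution $\hat\omega$ of \eqref{eq:SG} on $J_1\times J_2$. Let $W$ be the set of points of $D^{-1}(J_1\times J_2)$ near which $\omega=\hat\omega\circ D$. It is open and contains $q_0$.

Let $q\in\overline W$. Choose a neighborhood of $q$ which $D$ maps diffeomorphically onto a rectangle $J_1'\times J_2'$. It contains a point of $W$, with image $(u',v')$ say. The two solutions agree near $(u',v')$, hence on the intersection of their rectangles. So they define analytic data on $(J_1\cup J_1')\times\{v'\}$ and $\{u'\}\times(J_2\cup J_2')$. Lemma \ref{lem:picard} gives a common extension to $(J_1\cup J_1')\times(J_2\cup J_2')$. By maximality $J_i'\subset J_i$, and so $q\in W$. Thus $W=\tilde M$ and $Q\subset J_1\times J_2$. Integrating \eqref{eq:cheb} for $\hat\omega$ on $Q$ gives the required front.
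\end{proof}

\subsection{Glide reflections and orientability}
The following property of the sine-Gordon equation is the heart of the matter.

\begin{proposition}\label{prop:glide}
Let $\Lambda$ and $L$ be non-zero real numbers. No smooth solution of $w_{uv}=\Lambda\sin w$ on a strip $\R\times(-\varepsilon,\varepsilon)$ satisfies
\begin{equation}\label{eq:glide}
w(u+L,-v)\equiv\pi\pm w(u,v)\pmod{2\pi}
\end{equation}
for either choice of the sign.
\end{proposition}
\begin{proof}
Suppose that $w$ is such a solution. Let $\qi,\qj,\qk$ be the quaternion units. For real $\lambda\ne0$ we use the Lax pair in the form
\[
U:=\frac\lambda2(\cos w\,\qi+\sin w\,\qj),\qquad
V:=-\frac12\Bigl(w_v\qk+\frac\Lambda\lambda\,\qi\Bigr).
\]
The equation gives $U_v-V_u=[U,V]$. So $\Phi_u=\Phi U$, $\Phi_v=\Phi V$, $\Phi(0,0)=1$ has a solution in the unit quaternions. By \eqref{eq:glide}, $U$ and $V$ have period $2L$ in $u$. Hence the monodromy $\Mon(\lambda,v):=\Phi(0,v)^{-1}\Phi(2L,v)$ satisfies
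\begin{equation}\label{eq:lax}
\Mon_v=[\Mon,V(0,v)].
\end{equation}
In particular $|\Mon-1|$ is independent of $v$. Since $\Mon$ is determined by $U$ alone, it is an entire power series in $\lambda$, depending smoothly on $v$.

We first show that $\Mon(\cdot,0)$ is not constant. On the line $v=0$, put $g:=e^{w\qk/2}$ and $Y:=g(0)^{-1}\Phi\, g\,e^{-\lambda u\qi/2}$. Since $U=\frac\lambda2\, g\qi g^{-1}$, we get
\[
Y_u=\tfrac12w_u\,Ye^{\lambda u\qi}\qk,\qquad Y(0)=1,\qquad |Y|=1 .
\]
One integration by parts gives $Y(2L)=1+O(1/\lambda)$. So $\Mon(\lambda,0)=g(0)e^{\lambda L\qi}g(2L)^{-1}+O(1/\lambda)$, which has no limit as $\lambda\to\infty$.

Let $q:=\qk$ if the sign in \eqref{eq:glide} is $+$, and $q:=\qj$ if it is $-$. Then $U(u+L,0)=qU(u,0)q^{-1}$. With $h(\lambda):=\Phi(L,0)q$ we obtain
\[
\Mon(\lambda,0)=\Phi(L,0)\,q\,\Phi(L,0)\,q^{-1}=-h^2=1-2(\operatorname{Re}h)\,h .
\]
Here $h$ is analytic at $\lambda=0$ with $h(0)=q$, and $\operatorname{Re}h\not\equiv0$ by the previous paragraph. Therefore
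\[
\Mon(\lambda,0)=1+C\lambda^dq+O(\lambda^{d+1})
\]
for some $d\ge1$ and some real $C\ne0$. As $|\Mon-1|$ is independent of $v$, the series $\Mon-1$ is divisible by $\lambda^d$ for every $v$, and hence so is $\Mon_v$. At $v=0$, the coefficient of $\lambda^{d-1}$ in \eqref{eq:lax} now gives $C\Lambda[q,\qi]=0$. This is false for both $q=\qj$ and $q=\qk$.
\end{proof}

\begin{theorem}\label{thm:hyp}
Let $f:M^2\to N^3$ satisfy \eqref{eq:LW2} with $b^2<ac$, and suppose that $f$ is co-oriented or $b=0$. If $f$ is real analytic or weakly complete, then $M$ is orientable.
\end{theorem}
\begin{proof}
Deck transformations of $\tilde M$ preserve $|\phi|^2=du^2$ and $|\psi|^2=dv^2$. Suppose that one of them, $g$, reverses orientation. After a translation, and interchanging the roles of $u$ and $v$ if necessary, we have
\[
D\circ g=T\circ D,\qquad T(u,v)=(u+L,-v).
\]
The map $T$ preserves $Q$. We regard $f$ as a front on $Q$ by Lemma \ref{lem:rect}. The identities $f\circ T=f$ and $\nu\circ T=\pm\nu$ hold on $D(\tilde M)$, and hence on $Q$. The minus sign can occur only if $m=0$. Differentiating, we get
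\[
f_u\circ T=f_u,\qquad f_v\circ T=-f_v,\qquad \omega\circ T\equiv\pi\pm\omega\pmod{2\pi}.
\]
Since $|f_v|=1$, the map $T$ has no fixed point in $Q$. So $L\ne0$, and $Q$ contains a strip $\R\times(-\varepsilon,\varepsilon)$.

If $z^2+k\ne0$, write $-(z^2+k)=\Lambda e^{i\omega_0}$ with $\Lambda>0$, and note that $\omega_0\in\pi\Z$ when $m=0$. Then $w:=\omega+\omega_0$ contradicts Proposition \ref{prop:glide}.

Otherwise $k=1$ and $z=i$, the case of flat fronts in $S^3$, where a classical argument applies. Regard $S^3$ as the unit quaternions. By \eqref{eq:cheb}, $f_{uv}=-\cos\omega\,f-\sin\omega\,\nu$. This equals $f_uf^{-1}f_v$ or $f_vf^{-1}f_u$, according to the orientation of $S^3$. So $f^{-1}f_v$ or $f_vf^{-1}$ is independent of $u$. This contradicts $f(L,0)=f(0,0)$ and $f_v(L,0)=-f_v(0,0)$.
\end{proof}

Together with Corollary \ref{cor:ell} and Proposition \ref{prop:co}, this gives a statement with no hypothesis of co-orientability.

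\begin{corollary}
Let $f$ be a non-constant front in $H^3$ or $\R^3$ satisfying \eqref{eq:LW2}, and let $f$ be real analytic or weakly complete. If $M$ is non-orientable, then $a=c=0$ $($minimal surfaces$)$ or $b^2=ac$ $($one principal curvature is constant$)$.
\end{corollary}

The zig-zag representation, on the other hand, need not vanish.

\begin{proposition}\label{prop:cyl}
If $b^2<ac$, then \eqref{eq:LW2} is satisfied by a weakly complete, real analytic, co-oriented front on a cylinder with $\mu_f\ne0$.
\end{proposition}
\begin{proof}
The plane curve $\varepsilon(\sqrt2e^{it}+e^{-2it})$ has signed area $0$ and rotation index $-2$. Let $N^2\subset N^3$ be a totally geodesic plane. In a Darboux chart of $T_1N^2$, the curve lifts to a closed analytic Legendrian curve $(\gamma,\nu)$. Write $\gamma'=xe$ and $-\nabla_t\nu=ye$, where $e\perp\nu$ is a unit vector tangent to $N^2$. Then $(x,y)$ never vanishes and has non-zero winding number.

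Substitute $\alpha=xe$ and $\beta=ye$ in the definitions of $\phi$ and $\psi$. We obtain two non-zero vectors, which are mirror images in the line $\R e$. Reparametrize so that they have length one, and let $\ell$ be the period. Let $e_1$ be the first vector, and $\omega(t)$ the angle from it to the second. Then $\omega(t+\ell)-\omega(t)$ is a non-zero multiple of $4\pi$.

By Lemma \ref{lem:picard}, \eqref{eq:SG} has an analytic solution on $\R^2$ with $\omega(t,t)=\omega(t)$ and $\omega_u(t,t)=-\langle e_1',\nu\times e_1\rangle$. By uniqueness, the forms \eqref{eq:cheb} have period $(\ell,\ell)$. They integrate to a frame which is the given closed frame on the diagonal, so this frame has the same period. The resulting front on $\R^2/\Z(\ell,\ell)$ is weakly complete, and $\mu_f\ne0$ by \eqref{eq:kappa}.
\end{proof}

\section{Zig-zag representations of general Weingarten fronts}
Let $n=2$. By a {\it regular Weingarten relation} we mean a smooth closed one-dimensional submanifold $\Gamma\subset(\R/\pi\Z)^2$, other than the diagonal, which is invariant under interchanging the factors and has connected quotient $\bar\Gamma$. Its type may change between elliptic and hyperbolic in any way.

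If $\Gamma$ meets the diagonal, then $\bar\Gamma$ is an arc, and we set $d(\Gamma):=0$. Otherwise $\bar\Gamma$ is a circle, and we let $d(\Gamma)$ be the absolute value of the degree of $\theta_1+\theta_2:\bar\Gamma\to\R/\pi\Z$. By \eqref{eq:kappa}, a linear relation with $b^2<ac$ is regular and has $d(\Gamma)=1$.

\begin{theorem}\label{thm:C}
Let $\Gamma$ be a regular Weingarten relation, $M$ a non-compact surface, and $\mu\in H^1(M;\Z)$. There is a co-oriented front $f:M\to N^3$ with principal angles on $\Gamma$ and $\mu_f=\mu$ if and only if
\[
\mu\in d(\Gamma)\,H^1(M;\Z)\quad\text{and}\quad\mu\equiv w_1(M)\pmod2 .
\]
\end{theorem}

To prepare for the proof, suppose that $\bar\Gamma$ is a circle. Parametrize it regularly by $\tau\in\R$ with period $1$, and choose smooth real angles with $0<\theta_2(\tau)-\theta_1(\tau)<\pi$. Multiply the vectors $(\cos\theta_j,\sin\theta_j)$ by positive functions of $\tau$ to obtain vectors $w_j(\tau)$ with
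\[
w_1'=Aw_2,\qquad w_2'=-Bw_1 .
\]
Then $A(\tau)$ and $B(\tau)$ are positive multiples of $\theta_1'$ and $\theta_2'$, so they have no common zero. In a principal frame, $(\alpha_j,\beta_j)=w_j(\tau)\eta_j$ for a coframe $\eta_1,\eta_2$. The equations \eqref{eq:str} say that locally $\eta_1=dx$, $\eta_2=dy$, $\rho=-A\tau_y\,dx-B\tau_x\,dy$, and
\begin{equation}\label{eq:W}
(B\tau_x)_x-(A\tau_y)_y=C(\tau),
\end{equation}
where $C(\tau)\,dx\wedge dy=k\,\alpha_1\wedge\alpha_2+\beta_1\wedge\beta_2$. These are the classical curvature line coordinates of a Weingarten surface. Conversely, each local solution of \eqref{eq:W} gives a front with principal angles on $\Gamma$.

\begin{lemma}\label{lem:join}
Let $J$ be an open interval on which $AB>0$. Any two germs of such fronts with $\tau\in J$, in any position in $N^3$, are germs of a single such front on a rectangle, with $\tau\in J$ throughout.
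\end{lemma}
\begin{proof}
Let $G$ be the connected manifold of positive orthonormal frames $(f;e_1,e_2,\nu)$ of $N^3$. On $G\times J$ we have the coframe $\langle df,\nu\rangle,\alpha_j,\beta_j,\rho,d\tau$. Define vector fields $X,R,W$ by
\[
(\alpha_1,\beta_1)(X)=w_1(\tau),\qquad\rho(R)=1,\qquad d\tau(W)=1,
\]
all other components being zero. Call a smooth curve {\it admissible} if its velocity is $u_1X+u_2R+u_3W$ with $u_1>0$. The $x$-axes of the two given germs are germs of admissible curves with $u_1=1$, at points $q_0$ and $q_1$ say.

It suffices to join these two germs by an admissible curve. Indeed, reparametrize it so that $u_1=1$. It then gives Cauchy data $\tau(x,0)$ and $\tau_y(x,0)=-u_2/A$ for the strictly hyperbolic equation \eqref{eq:W} on a non-characteristic segment. This problem has a unique smooth solution near the segment \cite[Ch.~V]{CH}. The front whose frame along the segment is the given curve has the required germs at its ends.

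The fields $X,R,W$ are bracket generating. Indeed, $X$ and $[W,X]$ give the directions dual to $\alpha_1,\beta_1$, their brackets with $R$ give those dual to $\alpha_2,\beta_2$, and $\langle df,\nu\rangle$ is a contact form on $T_1N^3$. By the Chow--Sussmann theorem \cite{S}, there are $Z_j\in\{X,R,W\}$ such that
\[
\mathcal E(s):=e^{s_lZ_l}\circ\dots\circ e^{s_1Z_1}(q_0)
\]
is a submersion at some $s^0$ with $\mathcal E(s^0)=q_1$. The involution $e^{\pi R}$ carries the complete field $X$ to $-X$. Hence $e^{sX}=e^{\pi R}e^{KX}e^{\pi R}e^{(K+s)X}$. Taking $K$ large, we may assume that all flows of $X$ run for positive times when $s$ is near $s^0$.

Run through these flows one after another, with speeds given by fixed bump functions times the flow times. Then $\mathcal E(s)$ is the end point of a curve with smooth coefficients $(u_1,u_2,u_3)$ on $[0,1]$. They depend continuously on $s$, vanish near $0$ and $1$, and satisfy $u_1\ge0$. Add to them a smooth triple, independent of $s$, which has positive first entry, the prescribed germs at $0$ and $1$, and small $L^1$ norm. The new end point map is continuous, and uniformly close to $\mathcal E$ near $s^0$. By Brouwer's theorem it still takes the value $q_1$.
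\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:C}]
The conditions are necessary, by Lemma \ref{lem:w1} and because $\Theta$ factors through $\bar\Gamma$.

Suppose that $\bar\Gamma$ is a circle. The function $\theta_2-\theta_1$ is periodic, and at its maximum $\theta_1'=\theta_2'\ne0$. So we may assume that $AB>0$ at $\tau=0$, and hence at $\tau=1$. The compact set $\{AB\le0\}\cap[0,1]$ lies in $\{A\ne B\}$. Cover it by the interiors of finitely many disjoint closed intervals in $(0,1)$ on which $A\ne B$. Each of these intervals is traversed by a monotone solution $\tau=\tau(x+y)$ of \eqref{eq:W}. Such a solution is given by
\[
(B-A)^2(\tau')^2=2\int C\,(B-A)\,d\tau+\text{const}
\]
with a large constant. On the closures of the complementary intervals we have $AB>0$.

Take a germ of a front with $\tau=0$ at its base point. The same germ can be described with $\tau=1$, possibly after relabeling the principal directions. By Lemma \ref{lem:join}, we can join it to the first of the monotone solutions, each of these to the next, and the last one back to the germ. (If there are none, we join the germ directly to itself.) This is a cyclic chain of fronts in which consecutive members share a germ. Represent the shared germs by small discs. Connect consecutive discs by thin bands in the members of the chain, attached along disjoint boundary arcs. We obtain a co-oriented front on an annulus or M\"obius strip $S$, along whose core $\tau$ passes from $0$ to $1$. Its Maslov class is $d(\Gamma)\iota$ for a generator $\iota$ of $H^1(S;\Z)$.

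Write $\mu=d(\Gamma)\mu_0$, and choose $\chi:M\to S$ with $\chi^*\iota=\mu_0$. If $\bar\Gamma$ is an arc, let $S$ instead be a totally umbilical disc with angles on $\Gamma$, and let $\chi$ be constant. In both cases $\chi^*w_1(S)=w_1(M)$ by Lemma \ref{lem:w1}. As $M$ has the homotopy type of a graph, $\chi^*TS\cong TM$. By Phillips' theorem \cite{P}, a map of an open manifold with this property is homotopic to a local diffeomorphism. Composing it with the front on $S$ gives $f$.
\end{proof}

\begin{corollary}
For each $r>0$, the open M\"obius strip has a smooth immersion into $N^3$ with $\kappa_1\kappa_2=-r^2$, but no real analytic one.
\end{corollary}
\begin{proof}
Let $J$ be the parameter interval on which $-\infty<\kappa_1<0<\kappa_2<\infty$. By Lemma \ref{lem:join}, join an immersed germ $(f,\nu)$ to $(f,-\nu)$ within $J$. Closing up the band as above gives a one-sided immersed strip. The second assertion follows from Theorem \ref{thm:hyp}.
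\end{proof}

\section{Fronts with a constant principal curvature}
If $\kappa_0$ is a multiple real root of $p$, represented by $w_0\in\R^2$, then $P(w_0,\dots,w_0,\cdot)=0$. So \eqref{eq:LW} holds whenever $n-1$ of the principal curvatures equal $\kappa_0$.

\begin{proposition}\label{prop:tube}
For each $\kappa_0\in\R\cup\{\infty\}$ there is a non-orientable, co-oriented, real analytic front in $N^{n+1}$ with at least $n-1$ principal curvatures equal to $\kappa_0$ at each point. If $\kappa_0$ is not spherical, it can be chosen weakly complete.
\end{proposition}
\begin{proof}
Using parallel fronts, we may assume that $\kappa_0$ is finite. Let $\gamma$ be a closed analytic unit speed curve in a totally geodesic $N^3\subset N$. Denote its Frenet frame by $\mathbf t,\mathbf n,\mathbf b$, its curvature by $\varkappa$ and its torsion by $\tau$. We require that $\varkappa>|\kappa_0|$, and that
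\[
\sigma:=\chi_0'+\tau,\qquad\text{where }\chi_0:=\arccos(\kappa_0/\varkappa),
\]
does not vanish at $t=0$. A small copy, in normal coordinates, of a non-planar Euclidean curve of positive curvature has these properties.

Put $\chi:=\chi_0+h$, $\nu:=\cos\chi\,\mathbf n+\sin\chi\,\mathbf b$, $\nu^*:=\partial\nu/\partial\chi$ and $V:=\nu+\kappa_0\gamma$. Then
\[
-V'=(\varkappa\cos\chi-\kappa_0)\,\mathbf t-(h'+\sigma)\,\nu^* .
\]
Choose a periodic function $h$, so small that $0<\chi<\pi$, with $h(0)=0$ and $h'(0)=-\sigma(0)$. Let it have just one other zero per period, at which $h'\ne-\sigma$. Then $V'$ vanishes only at $t=0$ modulo the period, and $\langle V''(0),\mathbf t\rangle\ne0$. So $V'=r(t)e(t)$, where the unit vector $e\perp\nu$ changes sign after one period and $\langle e(0),\mathbf t\rangle\ne0$.

The derivative at $0$ of the slope $(h'+\sigma)/(\varkappa\cos\chi-\kappa_0)$ is a non-constant affine function of $h'''(0)$. So we can also arrange that $e'(0)$ is orthogonal to $F_0$, where $F_t:=\{\nu,e\}^\perp\subset T_{\gamma(t)}N$. All these properties persist if $h$ is replaced by a $C^1$-close trigonometric polynomial with the same $3$-jet at $0$. The spaces $F_t$ form a bundle over the circle whose total space $M$ is non-orientable.

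Let $\Sigma_t$ be the complete totally umbilical hypersurface through $\gamma(t)$ with normal $\nu(t)$ and principal curvature $\kappa_0$. Define $f$ on $F_t$ as the exponential map of $\Sigma_t$. The normal of $\Sigma_t$ at $f$ is $\xi:=V-\kappa_0f$. Along a unit speed ray $s\mapsto sy(t)$ in $F_t$ we have
\[
f_{ss}=\kappa_0\xi-kf=\kappa_0V-(k+\kappa_0^2)f .
\]
Hence $f-\gamma(t)$ is orthogonal to $e(t)$, and so is every derivative of $f$ along the fibre. Moreover $\partial_s\langle f_t,\xi\rangle=-\langle f_s,V'\rangle=0$, so $\xi$ is a unit normal field of $f$. The form $\beta-\kappa_0\alpha=-dV$ has rank at most one.

The map $(f,\xi)$ is an immersion wherever $(f,V)$ is. Near the zero section this holds, because $V'\ne0$ for $t\ne0$ and $\langle\gamma'(0),e(0)\rangle\ne0$. This proves the first assertion.

Now let $k+\kappa_0^2\le0$. Then the exponential map of $\Sigma_t$ is a proper embedding into $N$. At $t=0$, the function $Y(s):=\langle f_t,e\rangle$ satisfies
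\[
Y''=-(k+\kappa_0^2)Y,\qquad Y(0)\ne0,\qquad Y'(0)=-\langle y,e'\rangle=0,
\]
so it has no zero. Thus $f$ is a front on all of $M$. It is proper, and hence weakly complete.
\end{proof}

The next statement is a version for fronts of the theorem of Shiohama and Takagi \cite{ST}; see Honda \cite{H} for fronts in $\R^3$.

\begin{proposition}\label{prop:sph}
Let $f:M^2\to N^3$ be a weakly complete co-oriented front, one of whose principal curvatures is a spherical constant $\kappa_0$ at each point. Then $\mu_f=0$.
\end{proposition}
\begin{proof}
Passing to a parallel front, we may assume that $\kappa_0=\infty$, so that $\operatorname{rank}df\le1$. Let $O$ be the open set where the rank is one. On $O$, choose local frames with $\alpha_2=0$. By \eqref{eq:str}, $\beta_1=\kappa\alpha_1$, $\rho=\lambda\alpha_1$ and $d\alpha_1=0$, where $\kappa$ is the finite principal curvature. Let $\partial_s$ be the unit vector with $\alpha_1=0$ and $\beta_2=1$. The equations for $d\beta_1$ and $d\rho$ give $\kappa_s=-\lambda$ and $\lambda_s=\kappa$, so $\kappa_{ss}=-\kappa$.

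We have $\Theta=\pi/2+\arctan\kappa$ on $O$, and $\Theta=0$ off $O$. So the sets $\{|\kappa|\le\text{const}\}\subset O$ are closed in $M$. By weak completeness, the $s$-curves therefore exist for all $s$. Thus, within distance $\pi$ of any $q\in O$, there is a point where $\kappa=0$ and $|\Theta_s|=|\kappa_s|\ge|\kappa(q)|$. Since $|d\Theta|$ is bounded on bounded sets, so is $\kappa$, and $O$ is closed. Hence $O$ is empty or equal to $M$. In both cases $\Theta$ omits a value.
\end{proof}

\section{Non-orientable fronts in higher dimensions}\label{sec:high}
The following lemma is a form of a known fact on binary forms (cf.\ \cite{CR}).

\begin{lemma}\label{lem:polar}
If $n\ge3$ and $p$ has a non-real root, there are $\kappa_3,\dots,\kappa_n\in\R$ for which the bilinear form $P(\cdot,\cdot,(1,\kappa_3),\dots,(1,\kappa_n))$ is definite.
\end{lemma}
\begin{proof}
Fixing one argument at $(1,\kappa)$ replaces $p$ by $p_\kappa(t):=p(t)+(\kappa-t)p'(t)/n$. By induction, it suffices to find $\kappa\in\R$ such that $p_\kappa\not\equiv0$ has a non-real root. Let $t_0$ be a root of $p$ in the upper half-plane. If it is multiple, it is a root of every $p_\kappa$, and at most one $p_\kappa$ is zero.

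If $t_0$ is simple, then $g(t):=t-np(t)/p'(t)$ satisfies $g(t_0)=t_0$ and $|g'(t_0)|=n-1>1$. By the Schwarz lemma, $g$ does not map the upper half-plane into itself. The image is open and connected, so it contains a real number $\kappa$. Then $p_\kappa=(\kappa-g)p'/n$ is as required.
\end{proof}

\begin{proposition}\label{prop:high}
If $n\ge3$ and $p$ has a non-real root, then some non-orientable, co-oriented, real analytic front satisfies \eqref{eq:LW}.
\end{proposition}
\begin{proof}
Take $\kappa_3,\dots,\kappa_n$ from Lemma \ref{lem:polar}. The remaining relation between $\kappa_1$ and $\kappa_2$ is of the kind studied in Section \ref{sec:hyp}. Let $\Sigma$ be a totally umbilical hypersurface with principal curvature $\kappa_n$. Take Fermi coordinates $(t,x)\in\R/\ell\Z\times\R^{n-1}$ in $\Sigma$ around a small circle, and let $h$ be the signed distance from $\Sigma$. The covectors $dh-\tau\,dt-y\cdot dx$ give analytic coordinates $(t,x,h,\tau,y)$ on an open subset of $T_1N$, and this expression is a contact form. Along the circle $\mathcal C:=\{x=y=0,\ h=\tau=0\}$, we have on the contact hyperplanes
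\[
\alpha=(dx,dt),\qquad\beta=\kappa_n\alpha+(dy,d\tau).
\]

Introduce linear functions $(\xi,\eta)$ of $(x,y)$ by
\begin{gather*}
d\xi_1=\phi_1,\quad d\eta_1=2r\phi_2,\quad d\xi_2=\psi_1,\quad d\eta_2=-2r\psi_2,\\
d\xi_j=\alpha_j,\quad d\eta_j=\beta_j-\kappa_j\alpha_j\qquad(3\le j\le n-1),
\end{gather*}
where $\phi,\psi$ are formed from the first two components of $\alpha,\beta$. By \eqref{eq:split}, this change of variables is symplectic, and
\begin{equation}\label{eq:Om}
r\Omega=d\xi_1\wedge d\eta_1-d\xi_2\wedge d\eta_2 .
\end{equation}
Now rotate the pair $(\xi_2,\eta_2)$ through the angle $\pi t/\ell$, and keep the same names. Formula \eqref{eq:Om} still holds along $\mathcal C$. We have $y\cdot dx-\eta\cdot d\xi=dQ_1+Q_2\,dt$, where $Q_1=(x\cdot y-\xi\cdot\eta)/2$ and $Q_2$ are quadratic forms in $(x,y)$ with $\ell$-periodic coefficients. Replacing $h$ by $h-Q_1$ and $\tau$ by $\tau+Q_2$, we bring the contact form to $dh-\tau\,dt-\eta\cdot d\xi$. A neighborhood of $\mathcal C$ is thus identified with an open set in the $1$-jet space of the non-orientable manifold
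\[
S:=(\R\times\R^{n-1})\big/\bigl((t,\xi)\sim(t+\ell,\xi_1,-\xi_2,\xi_3,\dots,\xi_{n-1})\bigr).
\]

For the $1$-jet of a function $g$ on $S$, the condition $\sum a_j\Omega_j=0$ is an analytic equation $\mathcal F(t,\xi,g,Dg,D^2g)=0$. Consider a $2$-jet over the core $\{\xi=0\}$ in which only $g_{11},g_{12},g_{22}$ may be non-zero. The corresponding tangent space is the sum of a plane in the first two components and of principal directions with curvatures $\kappa_3,\dots,\kappa_n$. By \eqref{eq:Om}, $\mathcal F$ is a non-zero constant times $g_{12}$ on such jets. So the equation can be solved for $g_{12}$, and takes the form required in Lemma \ref{lem:goursat}.

At each point of the core there is therefore a unique analytic germ $g$ with $\mathcal F=0$ which vanishes on $\{\xi_1\xi_2=0\}$. This set is well defined in $S$. By uniqueness, the germs fit together on a neighborhood $M$ of the core. The $1$-jet of $g$ is a Legendrian immersion of $M$ into $T_1N$, and $M$ is non-orientable.
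\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:A} and \ref{thm:B}]
In Theorem \ref{thm:A}, condition (1) implies all the others by Corollary \ref{cor:ell}. Suppose that (1) fails. If $p$ has a multiple real root, or if $n\ge3$, then Proposition \ref{prop:tube} or \ref{prop:high} gives a non-orientable analytic front. By Lemma \ref{lem:w1}, it violates (2)--(5). Otherwise $n=2$ and $b^2<ac$. Then Theorem \ref{thm:C}, applied to the M\"obius strip, disproves (2), and Proposition \ref{prop:cyl} disproves (3) and (4).

Theorem \ref{thm:B} follows from Corollary \ref{cor:ell} if $b^2>ac$, and from Theorem \ref{thm:hyp} and Proposition \ref{prop:cyl} if $b^2<ac$. If $b^2=ac$, it follows from Propositions \ref{prop:tube} and \ref{prop:sph} and Lemma \ref{lem:w1}.
\end{proof}

\begin{remark}
We do not settle the weakly complete case for $n\ge3$, nor the real analytic case for general non-linear relations.
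\end{remark}

\appendix
\section{Two Goursat problems}
Both lemmas below are classical; for the second see \cite{G}. We include short proofs.

\begin{lemma}\label{lem:picard}
Let $F$ be a trigonometric polynomial. The equation $\omega_{uv}=F(\omega)$ has a unique solution, which is real analytic, in each of these cases:
\begin{enumerate}
\item on an open rectangle, with compatible analytic values prescribed on one horizontal and one vertical line;
\item on $\R^2$, with analytic values of $\omega$ and $\omega_u$ prescribed on the diagonal.
\end{enumerate}
\end{lemma}
\begin{proof}
Since $F$ is Lipschitz, Picard iteration gives existence and uniqueness on the whole domain. In case (1), let the two lines be the axes, with data $g$ and $h$. For fixed $(u,v)$, the function $W(s,t):=\omega(us,vt)$ solves
\[
W(s,t)=g(us)+h(vt)-g(0)+uv\int_0^s\!\!\int_0^tF(W)
\]
in $C([0,1]^2)$. This equation is analytic in $(W,u,v)$. Its linearization in $W$ is the identity minus a Volterra operator, hence invertible. By the implicit function theorem, $\omega(u,v)=W(1,1)$ is analytic. In case (2), apply the same argument to $W(s,t):=\omega(u+s(v-u),u+t(v-u))$ on $0\le s\le t\le1$.
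\end{proof}

\begin{lemma}\label{lem:goursat}
Consider an equation $g_{12}=G(X,g,Dg,D'g)$ near $0\in\R^n$, where $D'g$ is the list of second derivatives other than $g_{12}$. Suppose that $G$ is analytic, and that $G$, $\partial G/\partial g_{11}$ and $\partial G/\partial g_{22}$ vanish at the origin. Then there is a unique analytic germ of a solution which vanishes on $\{X_1X_2=0\}$.
\end{lemma}
\begin{proof}
Such a $g$ is recovered from $g_{12}$ by integration in $X_1$ and $X_2$. Order monomials first by total degree, and then by degree in $(X_1,X_2)$. By the hypotheses, each Taylor coefficient of $g_{12}$ is a polynomial, with non-negative coefficients, in earlier ones and in the Taylor coefficients of $G$. So there is a unique formal solution.

Let $\hat G$ be obtained from $G$ by taking absolute values of the coefficients, and put $s:=X_1+X_2+\varepsilon(X_3+\dots+X_n)$ with $0<\varepsilon\le1$. In $\hat G$, substitute $s/\varepsilon$ for each $X_j$, $Y$ for $g$, $Y'$ for each first derivative, $Y''$ for $g_{11}$ and $g_{22}$, and $\varepsilon Y''$ for the other second derivatives. Call the result $\mathcal H(s,Y,Y',Y'')$. For small $\varepsilon$, the coefficient of $Y''$ in its linear part is less than one. So $Y''=\mathcal H$ can be solved for $Y''$ as a convergent series in $(s,Y,Y')$ with non-negative coefficients and no constant term. The solution $Y(s)$ with $Y(0)=Y'(0)=0$ is analytic and has non-negative coefficients. By induction in the above order, it majorizes the formal solution.
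\end{proof}

\end{document}
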